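\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\aP}{\mathbf{P}}
\newcommand{\aE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\title{Meeting times and Kingman statistics for random words acting on random automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time a random input takes to synchronize a random automaton with $n$ states. For a typical fixed automaton, this time divided by $n$ converges in law to the absorption time of Kingman's coalescent, and its mean is asymptotic to $2n$. The meeting time of two typical states reading the same word is asymptotically exponential with mean $n$. This settles open problems of Quattropani and Sau. We treat collisions as a hole for the transfer operator of the $k$-point motion, and obtain the spectral gap from a regularization estimate proved by counting labelled graphs.
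\end{abstract}

\noindent\textbf{MSC2020:} 60J10, 60J90, 68Q45, 37A50, 05C80

\tableofcontents

\section{Introduction}

Finite automata driven by a random input appear in learning theory, in coding and in perfect simulation. In each of these settings one needs to know when the system has forgotten its initial state. Here we answer this question for a typical automaton.

We consider a set of states $V=\{1,\dots,n\}$, a map $f_a:V\to V$ for each letter $a$ of a finite alphabet, and the evolution
\begin{equation}\label{system}
X^x_t=f_{a_t}(X^x_{t-1}),\qquad X^x_0=x .
\end{equation}
The maps are drawn uniformly at random and then kept fixed. The letters $a_1,a_2,\dots$ are independent, and all the initial states read the \emph{same} letters. Two trajectories that meet stay together, and the \emph{synchronization time} $T$ is the first time at which all of them have met. We would like to find, for a typical automaton, the limit
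\begin{equation}\label{problem}
\lim_{n\to\infty}\bP(T\le sn),\qquad s>0,
\end{equation}
where $\bP$ is the law of the letters. For uniform letters, this is the proportion of the words of length $\lfloor sn\rfloor$ that send all states to a single state. Such words are called \emph{reset words}.

There are two difficulties. A trajectory starts to reuse transitions after about $\sqrt n$ steps, so on the time scale $n$ it cannot be followed by revealing the automaton along the way. Moreover the trajectories share their input, so the mixing of one of them does not imply the mixing of a pair. Theorem \ref{thm:meet} describes the first collision among finitely many trajectories, and Theorem \ref{thm:sync} identifies the limit \eqref{problem}.

Our strategy is the one used by Flandoli, Galatolo, Giulietti and Vaienti \cite{FGGV} for the extremes of a sampled diffusion, which builds on Keller and Liverani \cite{KL,Ke}. The rare event is turned into a hole, so that the probability of avoiding it is given by the powers of an open transfer operator. The noise makes this operator regularizing, which gives a spectral gap. The first order response of the leading eigenvalue is then the rate of the rare event, and the noise also prevents the events from clustering. In our case the hole is the set of $k$-tuples of states with two equal entries. The main work is to find a substitute for the smoothing by the heat kernel used in \cite{FGGV}.

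\subsection{Literature Review}

Cameron \cite{Ca} conjectured that a random automaton with two letters has a reset word with high probability, and Berlinkov \cite{Be} proved it. Nicaud \cite{Ni} found reset words of length $O(n\log^3n)$. Chapuy and Perarnau \cite{CP} lowered the length to $O(\sqrt n\log n)$, and Martinsson \cite{Ma} to order $\sqrt{n\log n}$. These words are specially constructed and highly repetitive. We are concerned instead with typical words.

Fish and Reyzin \cite{FR} reduced a problem on learning random automata to a conjecture on the meeting time of two states reading the same random word. The closest work to ours is that of Quattropani and Sau \cite{QS}. They proved that two walks driven by \emph{independent} words meet after an approximately geometric time of mean $n$. Their main tool is the First Visit Time Lemma of Cooper and Frieze \cite{CF,MQS}, a relative of the formula in \cite{KL}. They left open the case of a common word, as well as the Kingman limit for the synchronization time, which their simulations support. We prove both. To our knowledge, even the bound $T=O(n)$ is new.

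If a fresh random map is used at each step, \eqref{system} is the genealogy of the Wright--Fisher model, and the limit is classical \cite{Ki,DS}. For independent coalescing walks, Kingman limits are proved in \cite{Cox,Ol}, and on random directed graphs in \cite{ACHQ}. From \cite{Cox,Ol} we take the idea of comparing the full system with a system of finitely many particles. Their estimates use the independence of the walks, so we prove the ones we need differently.

Counting the graphs traced by words according to their Euler characteristic goes back to Broder and Shamir \cite{BS}; see also \cite{LP}. It was applied to the action of random \emph{permutations} on $k$-tuples in \cite{FJRST}. For random maps the $k$-point motion loses mass and its leading eigenvector is far from constant, so we compare its transfer operator with a \emph{random} operator of rank one. Finally, Marinucci and Galatolo \cite{MG} have recently treated the setting of \cite{FGGV} by classical operator perturbation theory. Our perturbation argument also takes place in a single operator norm.

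\section{Main Results}\label{sec:main}

The alphabet is finite, and both the alphabet and the law of the letters may depend on $n$. We fix $\varepsilon>0$ and make the following assumptions.
\begin{description}
\item[U] (Uniform automaton) The values $f_a(x)$ are independent and uniform in $V$.
\item[N] (Noise) The letters $a_t$ are independent of each other and of $f$, with a common law $(p_a)$ such that $\sum_ap_a^2\le1-\varepsilon$.
\end{description}
We write $\aP,\aE$ for the law of the automaton $f=(f_a)$, and $\bP,\bE$ for the law of the letters when $f$ is fixed.

\begin{remark}
The basic case is that of $r\ge2$ equally likely letters. In \cite{QS} the number $r$ is fixed and the $r$ transitions leaving each state have distinct ends. This amounts to conditioning on an event whose probability tends to $e^{-r(r-1)/2}>0$, so our results also hold in that model.
\end{remark}

For a word $w=a_1\cdots a_t$ let $f_w=f_{a_t}\circ\dots\circ f_{a_1}$, and let $F_t=f_{a_1\cdots a_t}$ be the map defined by the first $t$ random letters. Maps act on tuples entry by entry, and $|u|$ is the number of distinct entries of a tuple $u$. For $k\ge2$ we set
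\[
V_k=\{u\in V^k:|u|=k\},\qquad \tau^u=\min\{t:|F_t(u)|<k\},\qquad b_k=\binom k2 .
\]
Constants, including those in $O(\cdot)$, depend only on $k$ and $\varepsilon$, and $n$ is always large in terms of these.

\begin{theorem}\label{thm:meet}
Fix $k\ge2$. With $\aP$-probability $1-O(n^{-1/10})$ there is a number
\begin{equation}\label{lambda}
\lambda_k=1-\frac{b_k}{n}\left(1+O(n^{-1/4})\right)
\end{equation}
such that
\begin{equation}\label{upper}
\bP(\tau^u>t)\le\left(1+O(n^{-1/3})\right)\lambda_k^t\qquad\text{for all $u\in V_k$ and all $t\ge0$.}
\end{equation}
Moreover, for all $u$ outside a proportion at most $n^{-1/3}$ of $V_k$,
\begin{equation}\label{typical}
\sup_{t\ge0}\left|\lambda_k^{-t}\,\bP(\tau^u>t)-1\right|=O(n^{-1/3}).
\end{equation}
\end{theorem}

\begin{remark}
For $k=2$ this determines the tail asked about in \cite{FR}. For fixed $s>0$, the largest probability that a pair has not met is $e^{-s}+o(1)$ after $sn$ letters, and $n^{-s+o(1)}$ after $sn\log n$ letters. By symmetry, \eqref{typical} holds with high probability for any prescribed tuple. It cannot hold for all tuples: if $f_a(x)=f_a(y)$, then $x$ and $y$ meet at the first step with probability at least $p_a$.
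\end{remark}

The second result concerns all the $n$ trajectories at once. Let
\[
N_t=|F_t(V)|,\qquad T_k=\min\{t:N_t\le k\},
\]
so that $T=T_1$. Let $\xi_2,\xi_3,\dots$ be independent exponential variables of mean one, and let $Z_k=\sum_{j>k}\xi_j/b_j$. This is the time at which Kingman's coalescent, started from infinitely many blocks, has $k$ blocks left.

\begin{theorem}\label{thm:sync}
There are sets of automata $\cG_n$, with $\aP(\cG_n)\to1$, such that the following holds under $\bP$ along every sequence of automata taken in $\cG_n$.
\begin{enumerate}
\item[(a)] For each $k$, the vector $(T_1,\dots,T_k)/n$ converges in law to $(Z_1,\dots,Z_k)$.
\item[(b)] All the moments of $T/n$ converge to those of $Z_1$. In particular
\[
\bE\,T=(2+o(1))\,n .
\]
\item[(c)] If $t/n\to\infty$, then $\bP(T>t)=(3+o(1))\lambda_2^t$.
\end{enumerate}
\end{theorem}

With the classical formula for the law of $Z_1$ (see \cite{Ta}), part (a) gives
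\[
\lim_{n\to\infty}\bP(T\le sn)=1-\sum_{j\ge2}(-1)^j(2j-1)e^{-j(j-1)s/2}.
\]

\begin{remark}
The limit depends neither on the alphabet nor on the law of the letters. Appendix \ref{app} shows that some lower bound on the noise is needed. Our results do not improve the known bounds on the \emph{shortest} reset word.
\end{remark}

The proofs use no earlier result on random automata. We show that a power of the open transfer operator is close in norm to an operator of rank one. This gives the spectral gap and reduces the leading eigenvalue to a quantity that only involves short words. To pass from finitely many trajectories to $n$ of them we need only the cases $k=2$ and $k=3$.

\subsection{Organization of the paper}

Section \ref{sec:operators} introduces the transfer operators and proves the regularization estimates. Section \ref{sec:rare} states and verifies the perturbative hypotheses and proves Theorem \ref{thm:meet}. Section \ref{sec:kingman} proves Theorem \ref{thm:sync}. Appendix \ref{app} discusses the role of the noise.

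\section{Transfer operators, labelled graphs and regularization lemmas}\label{sec:operators}

Throughout this section and the next, $k\ge2$ is fixed. We use the two time scales
\[
\ell=\lceil(k+1)\varepsilon^{-1}\log n\rceil,\qquad t_0=\lceil(\log n)^2\rceil .
\]
Notice that $t_0$ does not depend on $k$, and that $t_0/\ell\to\infty$.

\subsection{The open Kolmogorov and transfer operators}

Let $m$ be the uniform probability on $V_k$. We write $m(g)$ for the integral of $g$, and $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the norms of $L^p(m)$ and the scalar product of $L^2(m)$. For $u,v\in V_k$ let $Q(u,v)=\sum_ap_a1_{\{f_a(u)=v\}}$. The Kolmogorov operator and the transfer operator of the $k$-point motion, killed at its first collision, are
\[
(Qg)(u)=\sum_{v\in V_k}Q(u,v)g(v),\qquad(\cL g)(v)=\sum_{u\in V_k}g(u)Q(u,v).
\]
They are adjoint in $L^2(m)$, and $\cL$ is positive and does not increase the $L^1$ norm. Since trajectories that have met stay together,
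\[
Q^t(u,v)=\bP(F_t(u)=v),\qquad(Q^t1)(u)=\bP(\tau^u>t).
\]

\subsection{Graphs traced by words}

We view the automaton as a directed graph with an edge labelled $a$ from $x$ to $f_a(x)$, for each $x$ and $a$. Connected components and cycles refer to the underlying undirected multigraph, unless we say ``directed''. In particular a loop is a cycle, and so is a pair of edges with the same ends. We write $\chi$ for the number of vertices minus the number of edges. A connected graph has $\chi\le1$, with $\chi=1$ for a tree and $\chi=0$ if it has exactly one cycle.

Fix $j\ge1$ and attach one or two words to each index $i\le j$. Let $D$ be an upper bound for $j$ plus the total length of these words. For $x\in V^j$, let $\Gamma(x)$ be the union of the walks that start at $x_i$ and follow the words attached to $i$, for $i\le j$. The \emph{shape} of $\Gamma(x)$ is its isomorphism class as a labelled graph with marked vertices $x_1,\dots,x_j$.

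\begin{lemma}\label{lem:count}
(i) For each integer $c<j$,
\[
\aE\,\#\{x\in V^j:\chi(\Gamma(x))\le c\}\le D^{2(j-c)}n^c .
\]
(ii) For a given shape with Euler characteristic $\chi$, the expected number of $x$ for which $\Gamma(x)$ has this shape lies between $(1-D^2/n)n^\chi$ and $n^\chi$.
\end{lemma}

\begin{proof}
(i) Take $x$ uniform in $V^j$. Follow the walks one after the other, and reveal each starting point and each value $f_a(y)$ when it is first needed. At most $D$ values are revealed, and each is uniform and independent of the previous ones. Call a value a \emph{repetition} if it has already appeared. This has conditional probability at most $D/n$. The number of revealed values is $j$ plus the number of edges, and those that are not repetitions are in bijection with the vertices. Hence $\chi$ equals $j$ minus the number of repetitions, and the probability that $\chi\le c$ is at most $\binom D{j-c}(D/n)^{j-c}$. Multiplying by $n^j$ gives the bound.

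(ii) Suppose that the shape has $v\le D$ vertices and $e$ edges. The tuples $x$ with this shape correspond bijectively to the injective, label preserving maps of the shape into the automaton. Edges leaving the same vertex have distinct labels, so each injection of the vertices defines such a map with probability $n^{-e}$. The expectation is therefore $n(n-1)\cdots(n-v+1)n^{-e}$.
\end{proof}

The next lemma is the source of the regularization. It shows that two different words send two tuples to the same place at essentially the same rate, whether the tuples are equal or independent.

\begin{lemma}\label{lem:words}
Let $w\ne w'$ be words of length $\ell$ whose longest common suffix has length $s$. Let $D=2k(\ell+1)$ and
\begin{align*}
X&=\#\{u\in V_k:f_w(u)=f_{w'}(u)\in V_k\},\\
Y&=\#\{(u,u')\in V_k^2:f_w(u)=f_{w'}(u')\in V_k\}.
\end{align*}
Then
\[
\aE X\le(s+1)^k+\frac{D^{2k+2}}n,\qquad\aE Y\ge(s+1)^kn^k\left(1-\frac{D^2}n\right).
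\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the bound on $Y$.} Choose $s_1,\dots,s_k\in\{0,\dots,s\}$; notice that $s<\ell$. For each $i$ take a path labelled $w$ and a path labelled $w'$, and identify their final segments of length $s_i$ (only the final vertices if $s_i=0$). The disjoint union of these $k$ trees is a shape with $\chi=k$, and each pair $(u,u')$ with this shape is counted by $Y$. There are $(s+1)^k$ such shapes, and Lemma \ref{lem:count}(ii) gives the bound.

\textbf{Step 2: reduction to $\chi=0$.} Let $u$ be counted by $X$. Let $\gamma_i$ and $\gamma_i'$ be the walks from $u_i$ labelled $w$ and $w'$, and let $\Gamma$ be the union of all these walks. The directed walks $\gamma_i,\gamma_i'$ are distinct and have the same ends, which is impossible in a tree. Hence each component of $\Gamma$ has $\chi\le0$. By Lemma \ref{lem:count}(i), the tuples with $\chi(\Gamma)\le-1$ contribute at most $D^{2k+2}/n$ to $\aE X$. By Lemma \ref{lem:count}(ii), it remains to show that at most $(s+1)^k$ shapes have $\chi(\Gamma)=0$.

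Assume from now on that $\chi(\Gamma)=0$, so that each component has exactly one cycle. Let $\alpha_i$ be the image of $u_i$ under the longest common prefix of $w$ and $w'$. After this prefix, $\gamma_i$ and $\gamma_i'$ leave $\alpha_i$ by two different edges $e,e'$.

\textbf{Step 3: the cycle is not directed.} Suppose that the cycle in the component of $u_i$ is directed. For each edge take the number of its traversals by $\gamma_i$ minus the number of its traversals by $\gamma_i'$. This is a flow with zero divergence, so it vanishes outside the cycle and is constant along it. The two walks have the same length, so the constant is zero. Thus, after the common prefix, the two walks use the same edges the same number of times. In particular $\gamma_i$ uses $e'$ after $e$, so it returns to $\alpha_i$, and $e$ lies on a directed cycle. By symmetry so does $e'$. This is impossible, since the only cycle has a single edge leaving $\alpha_i$.

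\textbf{Step 4: the possible shapes.} By Step 3, $\Gamma$ has no directed cycle, and all the walks are simple paths. Let $\beta_i$ be the first vertex of $\gamma_i$ after $\alpha_i$ that belongs to $\gamma_i'$. It comes after $\alpha_i$ on $\gamma_i'$ too, since $\gamma_i$ is simple. The segments of the two paths between $\alpha_i$ and $\beta_i$ form a cycle, which is the unique cycle of the component.

From $\beta_i$ on, the two paths coincide. Otherwise the same construction would give a cycle made of vertices reachable from $\beta_i$. That cycle would not contain $\alpha_i$, so it would be a second cycle. If $s_i$ is the length of the common final segment, then $s_i\le s$, and $s_i$ determines the shape of $\gamma_i\cup\gamma_i'$.

Finally, $\alpha_i$ is the only vertex from which two edges of the cycle leave. If $u_i$ and $u_{i'}$ were in the same component for some $i\ne i'$, we would have $\alpha_i=\alpha_{i'}$, and hence $f_w(u_i)=f_w(u_{i'})$. This contradicts $f_w(u)\in V_k$. So $\Gamma$ is the disjoint union of the graphs $\gamma_i\cup\gamma_i'$, and its shape is determined by $(s_1,\dots,s_k)\in\{0,\dots,s\}^k$.
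\end{proof}

\subsection{Regularization for the open operator}

Set $\rho=\cL^\ell1$, and define the operator $R$ by
\begin{equation}\label{rankone}
\cL^\ell g=m(g)\rho+Rg .
\end{equation}
Then $R1=0$. We denote by $\|R\|$ its operator norm on $L^2(m)$.

\begin{proposition}\label{prop:reg}
We have $\aE\|\rho\|_2^2\le C$ and $\aE\|R\|^2\le C(\log n)^{2k+2}/n$.
\end{proposition}

\begin{proof}
Let
\[
I=\sum_{u,v\in V_k}Q^\ell(u,v)^2,\qquad J=\frac1{|V_k|}\sum_{v\in V_k}\Big(\sum_{u\in V_k}Q^\ell(u,v)\Big)^2=\|\rho\|_2^2 .
\]
The entries of $R$ are obtained by subtracting from $Q^\ell(u,v)$ its average over $u$. The squared Hilbert--Schmidt norm of $R$ is therefore $I-J$, and $0\le\|R\|^2\le I-J$.

Let $w,w'$ be independent random words of length $\ell$. Then $I$ and $|V_k|J$ are the averages over $w,w'$ of the quantities $X$ and $Y$ defined as in Lemma \ref{lem:words}. By assumption \textbf{N},
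\[
\bP(w=w')\le(1-\varepsilon)^\ell\le n^{-k-1},\qquad c:=\bE\big[(s+1)^k;\,w\ne w'\big]\le\sum_{i\ge0}(i+1)^k(1-\varepsilon)^i .
\]
For $w=w'$ we use $X\le n^k$ and $Y\ge0$. Since $|V_k|\le n^k$, Lemma \ref{lem:words} gives
\[
\aE I\le c+\frac{D^{2k+2}+1}n,\qquad\aE J\ge c\left(1-\frac{D^2}n\right).
\]
The two bounds follow from $\|\rho\|_2^2\le I$ and $\|R\|^2\le I-J$.
\end{proof}

In particular $\|\cL^\ell g\|_2\le\|R\|\,\|g\|_2+\|\rho\|_2\|g\|_1$. This is a Lasota--Yorke inequality with $L^2$ as the strong space and $L^1$ as the weak one.

\subsection{The size of the hole}

We need three functions of the automaton. In their definition $u$ has law $m$:
\begin{gather*}
\eta=m\otimes\bP(\tau^u\le t_0),\qquad\Delta=m\otimes\bP(\tau^u=t_0+1),\\
q=m\otimes\bP\big(|F_{3t_0}(u)|\le k-2\big).
\end{gather*}

\begin{lemma}\label{lem:hole}
With $D=2k(3t_0+1)$ we have
\[
\aE\,\eta\le\frac{CD^2}n,\qquad\aE\,q\le\frac{CD^4}{n^2},\qquad\aE\,(n\Delta-b_k)^2\le\frac{CD^6}n .
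\]
\end{lemma}

\begin{proof}
Attach the same word $w$ to each of the $k$ indices. The graph $\Gamma(u)$ has at most $|f_w(u)|$ components, so $\chi(\Gamma(u))\le|f_w(u)|$. The first two bounds follow from Lemma \ref{lem:count}(i), with $c=k-1$ and $c=k-2$, after averaging over $w$.

For the third, let $\Theta=|V_k|\Delta/n^{k-1}$, and consider words of length $t_0+1$. Take $k$ paths labelled $w$ that are disjoint, except that two of them share their final vertex. This gives $b_k$ shapes with $\chi=k-1$, and for each of them $\tau^u=t_0+1$. By Lemma \ref{lem:count}(ii), $\aE\Theta\ge b_k(1-D^2/n)$.

To bound $\aE\Theta^2$, we count the pairs $(u,u')$ such that $u$ under $w$ and $u'$ under $w'$ both have their first collision at the last step. Choose a colliding pair of indices for each. The union $\Gamma$ of the $2k$ walks has at most $2k-2$ components. If $\chi(\Gamma)=2k-2$, then $\Gamma$ is a forest, with one tree for each chosen pair and one for each remaining walk. In a tree, two directed walks with the same final vertex and different last edges have only that vertex in common. So the shape is determined by the two chosen pairs, and there are at most $b_k^2$ such shapes. In all other cases $\chi(\Gamma)\le2k-3$. Lemma \ref{lem:count} gives $\aE\Theta^2\le b_k^2+D^6/n$.

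Therefore $\aE(\Theta-b_k)^2\le CD^6/n$. We conclude because $n\Delta=\Theta\,n^k/|V_k|$ and $n^k/|V_k|=1+O(1/n)$.
\end{proof}

\section{Rare collisions via the transfer operator}\label{sec:rare}

\subsection{Perturbative hypotheses}

Let $\delta=n^{-1/3}$ and $B=n^{1/20}$, so that $B\delta=n^{-17/60}$. We denote by $\cG_{n,k}$ the set of automata with the following properties.
\begin{itemize}
\item[R1] (Regularization) $\|R\|\le\delta$ and $\|\rho\|_2\le B$.
\item[R2] (Small hole) $\eta\le\delta^2$.
\item[R3] (Rate of entrance) $|n\Delta-b_k|\le\delta$.
\item[R4] (No clusters) $q\le n^{-5/3}$.
\end{itemize}
By Proposition \ref{prop:reg}, Lemma \ref{lem:hole} and Markov's inequality,
\begin{equation}\label{good}
\aP(\cG_{n,k})=1-O(n^{-1/10}).
\end{equation}
In the rest of this section the automaton is a fixed element of $\cG_{n,k}$.

\subsection{The leading eigenvalue}

Without the hole, the collided tuples form an absorbing set, and the $k$-point motion has no uniform spectral gap. We therefore cannot quote \cite{KL} directly. We perturb instead the operator of rank one in \eqref{rankone}.

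\begin{proposition}\label{prop:spec}
The spectral radius $\lambda=\lambda_k$ of $\cL$ satisfies \eqref{lambda}. There are a probability $\nu$ on $V_k$ and a function $h\ge0$, with $m(h)=1+O(B\delta)$, such that for all $u\in V_k$ and $t\ge t_0$
\begin{equation}\label{decomp}
\sum_{v\in V_k}\left|Q^t(u,v)-\lambda^th(u)\nu(v)\right|\le n^{-3}\lambda^t .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: a first bound on $\lambda$.} Let $\kappa(u)=\bP(\tau^u\le\ell)$. By R2, $\|\kappa\|_2^2\le m(\kappa)\le\delta^2$. If $g\ge0$ and $\|g\|_2\le2B\,m(g)$, then
\[
m(\cL^\ell g)=m(g)-\langle g,\kappa\rangle\ge(1-2B\delta)\,m(g).
\]
By \eqref{rankone} and R1 we also have
\[
\|\cL^\ell g\|_2\le B(1+2\delta)\,m(g)\le2B\,m(\cL^\ell g).
\]
So these estimates can be iterated, starting from $g=1$. This gives $m(\cL^{j\ell}1)\ge(1-2B\delta)^j$ for all $j$, and therefore
\begin{equation}\label{rough}
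1-2B\delta\le\lambda^\ell\le\lambda\le1 .
\end{equation}

\textbf{Step 2: the eigenvectors.} By the Perron--Frobenius theorem for nonnegative matrices, there are $\varphi,h_0\ge0$ with
\[
\cL\varphi=\lambda\varphi,\qquad Qh_0=\lambda h_0,\qquad m(\varphi)=m(h_0)=1 .
\]
From \eqref{rankone} we get $\lambda^\ell\|\varphi\|_2\le B+\delta\|\varphi\|_2$, so $\|\varphi\|_2\le2B$. The adjoint of \eqref{rankone} gives $\lambda^\ell h_0=\langle\rho,h_0\rangle1+R^*h_0$. The function $R^*h_0$ has mean zero because $R1=0$. Hence $\lambda^\ell(h_0-1)=R^*h_0$, which implies
\[
\|h_0-1\|_2\le2\delta,\qquad|\langle\varphi,h_0\rangle-1|\le4B\delta .
\]
We set $h=h_0/\langle\varphi,h_0\rangle$ and $\nu=\varphi\,m$. Then $\langle\varphi,h\rangle=1$, $\|h\|_2\le2$ and $m(h)=1+O(B\delta)$.

\textbf{Step 3: the spectral gap.} The subspace $\{\psi:\langle\psi,h\rangle=0\}$ is invariant under $\cL$. On it we have $|m(\psi)|=|\langle\psi,1-h_0\rangle|\le2\delta\|\psi\|_2$. By \eqref{rankone} and \eqref{rough},
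\[
\|\cL^\ell\psi\|_2\le3B\delta\|\psi\|_2\le n^{-1/4}\lambda^\ell\|\psi\|_2 .
\]
Apply this to $\psi=g-h(u)\varphi$, where $g=|V_k|1_{\{u\}}$. Since $\|g\|_2\le n^{k/2}$ and $h(u)=\langle g,h\rangle$, we have $\|\psi\|_2\le5Bn^{k/2}$. The left hand side of \eqref{decomp} equals $\|\cL^t\psi\|_1$. With $j=\lfloor t/\ell\rfloor$,
\[
\|\cL^t\psi\|_1\le\|\cL^{j\ell}\psi\|_2\le10B\,n^{k/2-j/4}\lambda^t .
\]
This proves \eqref{decomp}, because $j\ge\lfloor t_0/\ell\rfloor\to\infty$.

\textbf{Step 4: the first order expansion.} We have $\Delta=m\big(Q^{t_0}(1-Q1)\big)$ and $\nu(1-Q1)=1-\lambda$. By \eqref{decomp},
\[
\Delta=\lambda^{t_0}m(h)(1-\lambda)+O(n^{-3}).
\]
By \eqref{rough}, $\lambda^{t_0}m(h)=1+O(t_0B\delta)=1+O(n^{-1/4})$. Together with R3 this gives \eqref{lambda}.
\end{proof}

The hole $V^k\setminus V_k$ has uniform measure $(1+o(1))b_k/n$. In the language of \cite{FGGV,Ke}, formula \eqref{lambda} thus says that the extremal index is one. The next lemma plays the role of the vanishing of the return coefficients in \cite{FGGV}: a collision is not quickly followed by another.

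\begin{lemma}\label{lem:cluster}
For all $u\in V_k$ and $t\ge t_0$,
\[
\bP\big(\tau^u>t,\ |F_{t+2t_0}(u)|\le k-2\big)\le Cn^{-5/3}\lambda_k^t .
\]
\end{lemma}

\begin{proof}
The left hand side is $(Q^td)(u)$, where $d(v)=\bP(|F_{2t_0}(v)|\le k-2)$. By \eqref{decomp},
\[
q\ge m(Q^{t_0}d)\ge\lambda^{t_0}m(h)\nu(d)-n^{-3},
\]
so R4 gives $\nu(d)\le Cn^{-5/3}$. Since $(Q^{t_0}1)(u)\le1$, \eqref{decomp} also gives $h(u)\le\lambda^{-t_0}+n^{-3}\le2$. A last application of \eqref{decomp} yields $(Q^td)(u)\le\lambda^t(2\nu(d)+n^{-3})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:meet}}

\begin{proof}[Proof of Theorem \ref{thm:meet}]
By \eqref{good} we may assume $f\in\cG_{n,k}$. We use \eqref{decomp} at the times $t$ and $t_0$ to eliminate $h(u)$. This gives
\begin{equation}\label{survival}
\left|\bP(\tau^u>t)-\lambda_k^{t-t_0}\,\bP(\tau^u>t_0)\right|\le2n^{-3}\lambda_k^t,\qquad t\ge t_0 .
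\end{equation}
By \eqref{lambda}, $\lambda_k^{-t}=1+O(t_0/n)$ for $t\le t_0$. These two facts prove \eqref{upper}. They also prove \eqref{typical} for every $u$ such that $\bP(\tau^u\le t_0)\le n^{-1/3}$. By R2 and Markov's inequality, the other tuples have $m$-measure at most $n^{-1/3}$.
\end{proof}

\section{Kingman statistics}\label{sec:kingman}

By \eqref{good} we can choose $K_n\to\infty$ so slowly that the set $\cG_n=\bigcap_{2\le k\le K_n}\cG_{n,k}$ has probability tending to one. From now on $f\in\cG_n$. For each fixed $k$, the results of Section \ref{sec:rare} then apply for all large $n$.

\subsection{From $n$ trajectories to finitely many}

\begin{proposition}\label{prop:down}
There is a constant $C$ such that, for all large $n$ and all $K\ge3$,
\[
\bE\,T_K\le C\left(\frac nK+\sqrt n\log n\right).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: halving a small set.} Let $A\subset V$ have $N$ elements, where $4\le N\le\sqrt n$, and let $e_t=\bE|F_t(A)|$. This sequence is nonincreasing. Fix $t\ge t_0$, and divide $F_t(A)$ into classes according to the image after $2t_0$ further letters. A class with $c\ge1$ elements lowers the cardinality by $c-1\ge\binom c2-\binom c3$. Hence $|F_t(A)|-|F_{t+2t_0}(A)|$ is at least the number of pairs in $F_t(A)$ that merge, minus the number of triples that merge into one point.

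By \eqref{survival} and \eqref{lambda} with $k=2$, \emph{every} pair merges within $2t_0$ steps with probability at least
\[
1-\lambda_2^{t_0}-2n^{-3}\ge\frac{t_0}{2n}.
\]
Each merging triple in $F_t(A)$ is the image of a triple in $A$ that has no collision up to time $t$ and is reduced to one point at time $t+2t_0$. By Lemma \ref{lem:cluster} with $k=3$, the expected number of these is at most $CN^3n^{-5/3}\le CN^2n^{-7/6}$.

If $e_t\ge N/2$, Jensen's inequality gives $\bE\binom{|F_t(A)|}2\ge e_t(e_t-1)/2\ge N^2/16$. In that case
\[
e_t-e_{t+2t_0}\ge\frac{t_0N^2}{32n}-CN^2n^{-7/6}\ge\frac{t_0N^2}{64n}.
\]
After $\lceil32n/(t_0N)\rceil$ such windows we must have $e_t\le N/2$. Since $3t_0\le n/N$, this shows that $e_t\le N/2$ for all $t\ge65n/N$.

\textbf{Step 2: halving any set.} If $N>\sqrt n$, split $A$ into parts whose sizes lie between $\sqrt n/3$ and $\sqrt n$. Apply Step 1 to each part and add the bounds. For every $4\le N\le n$ and every $A$ with at most $N$ elements we obtain
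\[
\bE|F_{t(N)}(A)|\le N/2,\qquad t(N)=\left\lceil200\left(n/N+\sqrt n\right)\right\rceil .
\]
By Markov's inequality, $|F_{t(N)}(A)|\le3N/4$ with probability at least $1/3$. Applying this to successive blocks of $t(N)$ letters, we get
\[
\bE\,T_{\lfloor3N/4\rfloor}\le\bE\,T_N+3t(N).
\]
We start from $T_n=0$ and replace $N$ by $\lfloor3N/4\rfloor$ as long as $N>K$. There are $O(\log n)$ steps, and the sum of the terms $n/N$ is at most $4n/K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sync}}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
\textbf{Step 1: finitely many trajectories.} Fix $K\ge3$, and take $u$ uniform in $V_K$ and independent of the letters. In Steps 1 and 2, $\bP$ and $\bE$ include the average over $u$, and $(\cF_t)$ is the filtration generated by $u$ and the letters. Let
\[
\sigma_k=\min\{t:|F_t(u)|\le k\},\qquad G_k=\{\sigma_{k-1}-\sigma_k>t_0\}.
\]
Then $\sigma_K=0$, and each $\sigma_k$ is almost surely finite by \eqref{upper}. By R2, $\bP(G_K)\to1$.

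Let $3\le k\le K$. On $G_k\setminus G_{k-1}$, exactly $k$ states are occupied at time $\sigma_k$. Their first collision takes more than $t_0$ steps, and $t_0$ steps after it at most $k-2$ states are occupied. We apply the strong Markov property at $\sigma_k$, sum over the time of that collision, and use Lemma \ref{lem:cluster}:
\[
\bP(G_k\setminus G_{k-1})\le\sum_{t\ge t_0}Cn^{-5/3}\lambda_k^t=O(n^{-2/3}).
\]
By induction, $\bP(G_k)\to1$ for all $2\le k\le K$. For fixed $s>0$, \eqref{survival} gives
\[
\bP(\sigma_{k-1}-\sigma_k>sn\mid\cF_{\sigma_k})=\lambda_k^{\lfloor sn\rfloor-t_0}\,\bP(G_k\mid\cF_{\sigma_k})+O(n^{-3}).
\]
Both probabilities vanish if fewer than $k$ states are occupied at time $\sigma_k$. The right hand side tends to $e^{-b_ks}$ in $L^1$. Conditioning successively, we conclude that
\begin{equation}\label{finite}
\left(\frac{\sigma_k}n\right)_{1\le k<K}\longrightarrow\Big(\sum_{j=k+1}^K\frac{\xi_j}{b_j}\Big)_{1\le k<K}\qquad\text{in law.}
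\end{equation}

\textbf{Step 2: proof of (a).} Clearly $\sigma_k\le T_k$. Summing \eqref{upper} over $t$ gives $\max_{v\in V_j}\bE\tau^v\le(1+o(1))n/b_j$. The increment $T_{j-1}-T_j$ is either zero or the time to the first collision among $j$ states. By the strong Markov property and Proposition \ref{prop:down},
\begin{equation}\label{mean}
\limsup_{n\to\infty}\frac{\bE T_k}n\le\frac CK+\sum_{j=k+1}^K\frac1{b_j},\qquad k<K,
\end{equation}
with $C$ independent of $K$. By \eqref{finite} and Fatou's lemma, the last sum is at most $\liminf_n\bE\sigma_k/n$. Therefore
\[
\limsup_{n\to\infty}\frac{\bE|T_k-\sigma_k|}n\le\frac CK .
\]
Letting $K\to\infty$ in \eqref{finite} proves (a).

\textbf{Step 3: proof of (b).} If a word has more than $k$ states in its image, so does each of its factors. Cutting the input into independent blocks and using Markov's inequality, we get
\begin{equation}\label{submult}
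\bP\big(T_k>j\lceil2\bE T_k\rceil\big)\le2^{-j},\qquad j\ge1 .
\end{equation}
By \eqref{mean}, $\bE T=O(n)$. Hence $T/n$ has exponential tails uniformly in $n$, and its moments converge. The limit of the mean is $\sum_{j\ge2}1/b_j=2$.

\textbf{Step 4: proof of (c).} By Proposition \ref{prop:down} and \eqref{submult}, there is $c>0$ such that
\[
\bP(N_n>K)=\bP(T_K>n)\le2^{1-cK}\qquad\text{for }3\le K\le n^{1/3}.
\]
Since $N_n\le n$, it follows that $\bE N_n^3\le C$. Fix $s>1$ and let $t_1=\lfloor sn\rfloor$. Each triple in $F_{t_1}(V)$ is the image of a triple in $F_n(V)$ that has no collision in between. By \eqref{upper} with $k=3$, for large $n$,
\[
\bE[N_{t_1};N_{t_1}\ge3]\le3\,\bE\binom{N_{t_1}}3\le C\lambda_3^{t_1-n}\le Ce^{-3s},
\]
where the constants do not depend on $s$.

Now let $t\ge t_1+t_0$. If $T>t$, then a given element of $F_{t_1}(V)$ has not met one of the other $N_{t_1}-1$ elements by time $t$. So \eqref{upper} with $k=2$ gives
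\[
\bP(T>t,\ N_{t_1}\ge3)\le Ce^{-3s}\lambda_2^{t-t_1}.
\]
On the other hand, by \eqref{survival},
\[
\bP(T>t,\ N_{t_1}=2)=\lambda_2^{t-t_1-t_0}\Big(\bP(T_2\le t_1,\ T_1>t_1+t_0)+O(n^{-3})\Big).
\]
By (a), the last probability tends to $\bP(Z_2\le s<Z_1)$. Since $Z_1=Z_2+\xi_2$, this equals $e^{-s}\,\bE[e^{Z_2};Z_2\le s]$. As $\lambda_2^{-t_1}\to e^s$, we obtain
\[
\limsup_{n\to\infty}\ \sup_{t\ge t_1+t_0}\Big|\lambda_2^{-t}\,\bP(T>t)-\bE[e^{Z_2};Z_2\le s]\Big|\le Ce^{-2s}.
\]
We conclude by letting $s\to\infty$, because
\[
\bE e^{Z_2}=\prod_{j\ge3}\frac{b_j}{b_j-1}=\prod_{j\ge3}\frac{j(j-1)}{(j+1)(j-2)}=3 .\qedhere
\]
\end{proof}

\appendix

\section{Dependence of the limit law on the noise}\label{app}

Assumption \textbf{N} enters only in Proposition \ref{prop:reg}, where it makes two independent words unlikely to share a long suffix. The conclusion of Theorem \ref{thm:sync} fails when the noise is too weak.

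\begin{proposition}
Assume \textbf{U}, and suppose that some letter $a$ has $1-p_a=o(1/n)$. Then $\aE\,\bP(T\le sn)\to0$ for every $s>0$.
\end{proposition}

\begin{proof}
With probability tending to one, the first $\lfloor sn\rfloor$ letters all equal $a$. A power of $f_a$ is constant only if $f_a$ has exactly one periodic point. By Cayley's formula for rooted trees there are $n^{n-1}$ such maps, so this has probability $1/n$.
\end{proof}

\end{document}
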